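\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\msf}[1]{\mathsf{#1}}
\newcommand{\ds}{d_{\mathrm{samp}}}
\newcommand{\supp}{\operatorname{supp}}

\title{Any-Dimensional Sampling Rates, One Label at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A large point cloud, graph, or tensor resembles a small random sample of itself. How good is the resemblance, uniformly over the size of the original? Levin and Chandrasekaran bounded the error in a sampling metric, and deduced sketching and generalization rates for models defined on inputs of every size. Their proof applies the entropy integral to a subgaussian process indexed by Lipschitz functions. We give an elementary proof, which rounds the entries and then exchanges the sampled labels one at a time, so that only the variance of a sum of independent vectors is needed. The same argument improves the exponent of $\log n$ in their rate from $1/(D+1)$ to $1/D$ for arrays of order $D$, and the latter exponent is optimal. We also shorten the proof of their companion theorem on random binning.
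\end{abstract}

\section{Introduction}\label{sec:intro}

A model that accepts graphs or point clouds of every size is trained only on small ones, and is cheap to evaluate only on small ones. Both limitations are harmless if each large input has a small surrogate that the model can barely distinguish from it.

Levin and Chandrasekaran~\cite{LC} made this idea precise with a sampling metric $\ds$, in which two objects are close when their random samples of each size have similar laws. Their main theorem bounds the distance between an arbitrary object $x$ and a sample $\msf R_n(x)$ of size $n$ drawn from it with replacement. The difficulty is that the size-$k$ samples of $\msf R_n(x)$ overlap, so their law is not an empirical measure of independent points. Our aim is to show that a telescoping sum removes this difficulty.

\subsection{Our Contributions}

\subsubsection*{Rates for Sampling with Replacement (Section~\ref{sec:replacement})}

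We reprove all assertions of~\cite[Thm.~3.1]{LC}, and hence its informal version~\cite[Thm.~1.5]{LC}, in a stronger form.

\begin{theorem}[informal, see Theorem~\ref{thm:main}]\label{thm:informal}
For arrays $x$ of order $D$ with bounded entries and of arbitrary size, the distance $\ds(x,\msf R_n(x))$ is $O(1/n)$-subgaussian and satisfies
\[
\EE\,\ds(x,\msf R_n(x))\le c_1\exp\big[-(c_2^{-1}\log n)^{1/D}\big],
\]
where $c_1,c_2>0$ do not depend on $x$ or $n$.
\end{theorem}

The bound on the mean in~\cite{LC} has exponent $1/(D+1)$ and rests on four ingredients: a coupling of sampling with and without replacement~\cite{Stam}, subgaussian increments for a process indexed by test functions, Dudley's entropy integral, and the Kolmogorov--Tikhomirov estimate for the metric entropy of Lipschitz functions~\cite{KT}. We use none of them. We prove one variance estimate on a finite set (Lemma~\ref{lem:swap}), apply it to the dyadic roundings of $x$, and sum a geometric series.

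The better exponent takes no separate argument. Changing one vertex of a $k$-vertex graph changes one row and one column of its adjacency matrix, so the dimension seen by our estimate is $2k-1$ rather than $k^2$. A volume argument shows that the exponent $1/D$ cannot be increased, whichever sketch is used (Proposition~\ref{prop:lower}).

\subsubsection*{Rates for Random Binning and Species Sampling (Section~\ref{sec:binning})}

The companion theorem~\cite[Thm.~4.2]{LC} gives $n^{-1/2}$ rates when the metric is defined by random binning. We prove it in full as Theorem~\ref{thm:binning}. Our contribution here is more modest: we keep the coupling of~\cite{LC} and shorten its analysis. The two sections are independent of each other.

\subsection{Related Work}

The framework is due to Levin and Chandrasekaran~\cite{LC}, and theirs are the only previous proofs of these theorems known to us. In Section~\ref{sec:replacement} we retain their description of a sample of a sample by a tensor power of an empirical measure, and their use of bounded differences for concentration. In Section~\ref{sec:binning}, the choice of a heaviest label in each bin and the two conditions under which a cross term vanishes come from~\cite[Lemma~4.13]{LC}. The species sampling bound is also proved as in~\cite{LC}, and is an instance of Maurey's empirical method~\cite{Pisier}. Earlier sampling theorems for graphs, in other metrics, appear in~\cite{BCLSV,Lovasz,LCquot}.

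Bounding a Wasserstein distance through nested partitions of the underlying space goes back to Dudley~\cite{Dudley}, as does the volume argument for lower bounds. See~\cite{BL,FG} and~\cite[Prop.~1]{WB} for later versions of the inequality we use,~\eqref{eq:dyadic} below. Exchanging the factors of a product one at a time is likewise classical, as in Lindeberg's method~\cite{Lindeberg} and the counting lemma for graphons~\cite{Lovasz}. What we add is Lemma~\ref{lem:swap} and the observation that these two devices suffice. The way we sum over sample sizes, by the AM--GM inequality, has a counterpart for point processes in~\cite{HJW}.

\subsection{Notation}

We write $[n]=\{1,\ldots,n\}$ and $\exp_2(a)=2^a$. The image of a signed measure $\mu$ under a map $h$ is written $h\mu$. Finitely supported measures are treated as vectors, with norms $\|\cdot\|_1$ and $\|\cdot\|_2$. We call a random variable $Z$ \emph{$\sigma^2$-subgaussian} if $\EE e^{\lambda(Z-\EE Z)}\le e^{\lambda^2\sigma^2/8}$ for all $\lambda\in\RR$, which implies $\PP[Z>\EE Z+\epsilon\sigma]\le e^{-2\epsilon^2}$ for $\epsilon>0$. This normalization matches the tail bounds in~\cite{LC}, and is stronger than the usual one with $2$ in place of $8$.

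We quote just two textbook results.
\begin{enumerate}[align=left,font=\itshape]
\item[(Duality)] For compactly supported probability measures $\mu,\nu$ on a finite-dimensional normed space, the distance $W_1(\mu,\nu)$, defined as the infimum of $\EE\|X-Y\|$ over couplings, equals the supremum of $\int\varphi\,d(\mu-\nu)$ over $1$-Lipschitz $\varphi$~\cite{Villani}.
\item[(Bounded differences)] A function of $n$ independent variables that changes by at most $c$ when any one variable is changed is $nc^2$-subgaussian~\cite{McDiarmid}.
\end{enumerate}

\section{Comparing Objects of Different Sizes}\label{sec:setup}

This section recalls the definitions of~\cite{LC}, and explains why bounds on the sampling metric are all that sketching and generalization require.

\subsection{General Sampling Maps}

Fix integers $d_1,\ldots,d_M\ge0$ with maximum $D\ge1$, and groups $H_p$ of permutations of the $d_p$ positions in a tuple. Objects of size $n$ are elements of $\VV_n=\RR^{\II_n}$, where
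\[
\II_n=\bigsqcup_{p=1}^M[n]^{d_p}/H_p .
\]
These are the compatible index sets of \emph{degree} $D$ in~\cite{LC}. For instance, $[n]^2$ indexes weighted directed graphs, and $d$ copies of $[n]$ index point clouds in $\RR^d$. We call the elements of $[n]$ \emph{labels}, and write $\supp\alpha$ for the set of at most $D$ labels occurring in $\alpha\in\II_n$.

A map $\tau\colon[k]\to[n]$ acts on tuples entrywise, and so sends $\alpha\in\II_k$ to an index $\tau\alpha\in\II_n$ that depends only on the restriction of $\tau$ to $\supp\alpha$. It defines linear maps $\rho(\tau)\colon\VV_n\to\VV_k$ and $\beta(\tau)\colon\VV_k\to\VV_n$ by
\[
[\rho(\tau)x]_\alpha=x_{\tau\alpha},\qquad \beta(\tau)e_\alpha=e_{\tau\alpha},
\]
where $(e_\alpha)$ is the standard basis. There are three ways to sample from $x\in\VV_N$.
\begin{enumerate}[align=left,font=\itshape]
\item[(Sampling with replacement)] Set $\msf R_n(x)=\rho(F)x$ for a uniformly random $F\colon[n]\to[N]$.
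\item[(Random binning)] Set $\msf B_n(x)=\beta(F)x$ for a uniformly random $F\colon[N]\to[n]$.
\item[(Species sampling)] Draw $\alpha_1,\ldots,\alpha_n$ independently from the distribution $|x|/\|x\|_1$ on $\II_N$, and let $\bar Z$ be the average of the vectors $Z_i=\|x\|_1\mathrm{sign}(x_{\alpha_i})e_{\alpha_i}$. Rename the labels in $\bigcup_i\supp\alpha_i$ as $1,2,\ldots$ in a uniformly random order. This turns $\bar Z$ into a vector $\msf E_n(x)\in\VV_{nD}$. By convention $\msf E_n(0)=0$.
\end{enumerate}

\subsection{The Sampling Metric}

For objects $x,y$ of any sizes, put
\[
\ds(x,y)=\sum_{k\ge1}2^{-k}W_1(\msf S_k(x),\msf S_k(y)),
\]
where $W_1$ is applied to the laws of the two samples. In Section~\ref{sec:replacement} we take $\msf S_k=\msf R_k$ and the $\ell_\infty$ norm, and in Section~\ref{sec:binning} we take $\msf S_k=\msf B_k$ and the $\ell_2$ norm. When $y$ is itself random, these distances are computed with $y$ held fixed, and so are random variables.

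Given sets $\Omega_n\subseteq\VV_n$ and functions $f,\widehat f\colon\bigsqcup_n\Omega_n\to\RR$, let $\mathrm e_n(f,\widehat f)$ be the supremum of $|f-\widehat f|$ over inputs of size at most $n$, and let $\mathrm e_\infty(f,\widehat f)$ be the supremum over all inputs.

\begin{proposition}[Sketching and generalization]\label{prop:functions}
Let $f,\widehat f$ be $L$-Lipschitz in $\ds$. Let $\msf S$ be a random map from $\bigsqcup_i\Omega_i$ to $\bigsqcup_{i\le n}\Omega_i$ such that, for each $x$, the distance $\ds(x,\msf S(x))$ is $\sigma^2$-subgaussian with mean at most $R$. Then for each $x$ we have $|f(x)-f(\msf S(x))|\le L(R+\epsilon\sigma)$ with probability at least $1-e^{-2\epsilon^2}$. Moreover, $\mathrm e_\infty(f,\widehat f)\le\mathrm e_n(f,\widehat f)+2LR$.
\end{proposition}
\begin{proof}
The first claim is the subgaussian tail bound. For the second, take expectations in the inequality $|f(x)-\widehat f(x)|\le\mathrm e_n(f,\widehat f)+2L\,\ds(x,\msf S(x))$.
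\end{proof}

\section{Rates for Sampling with Replacement}\label{sec:replacement}

We first state the main theorem and compare it with that of~\cite{LC}. The proofs follow in Section~\ref{sec:proofs_replacement}.

\subsection{Main Results}

Let $b_k$ be the number of indices in $\II_k$ that contain a given label. By symmetry the choice of label is immaterial. At most $dk^{d-1}$ tuples in $[k]^d$ contain that label, so
\begin{equation}\label{eq:bk}
b_k\le\min\{|\II_k|,\ MDk^{D-1}\}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $N,n,k\ge1$ and $x\in[-r,r]^{\II_N}$, and write $\Delta_k=W_1(\msf R_k(x),\msf R_k(\msf R_n(x)))$.
\begin{enumerate}
\item For every $m\ge\max\{3,b_k\}$,
\[
\EE\Delta_k\le\frac{k(k-1)}{n}\,r+8r\Big(\frac{k^2}{n}\Big)^{1/m}.
\]
\item With $t=M^{-1}\log_2n$,
\[
\EE\,\ds(x,\msf R_n(x))\le20\,r\,n^{-1/3}+17D^2r\exp_2\big(-t^{1/D}\big).
\]
\item The variable $\Delta_k$ is $\frac{4k^2r^2}{n}$-subgaussian, and $\ds(x,\msf R_n(x))$ is $\frac{16r^2}{n}$-subgaussian.
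\end{enumerate}
\end{theorem}

This contains~\cite[Thm.~3.1]{LC}. When $|\II_k|>2$, taking $m=|\II_k|$ in part 1 gives the first bound there, with $8$ in place of $228$. Part 3 is the concentration asserted there. Finally, $n^{-1/3}\le2^{-t/3}$, and both $t/3$ and $t^{1/D}$ are at least $t^{1/(D+1)}-1$. (This is trivial for $t\le1$, and for $t\geq 1$ use $t/3+1\ge\sqrt t$.) Part 2 therefore gives the remaining bound
\[
\EE\,\ds(x,\msf R_n(x))\le Cr\exp_2\Big[-(M^{-1}\log_2n)^{\frac1{1+D}}\Big],\qquad C=40+34D^2.
\]
For sets $\Omega_n\subseteq[-r,r]^{\II_n}$ closed under sampling, Proposition~\ref{prop:functions} with $\msf S=\msf R_n$ now yields the sketching and generalization rates of~\cite[Thm.~1.5]{LC}.

The next result is not needed for the theorem, but shows that its exponent is the right one.

\begin{proposition}[Optimality of the exponent]\label{prop:lower}
Let $\II_N=[N]^D$ and $n\ge2$. With $x$ ranging over $\bigsqcup_N[-r,r]^{\II_N}$ and $y$ over objects of size at most $n$,
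\[
\sup_x\inf_y\ds(x,y)\ge\frac r8\exp_2\big[-2(\log_2n)^{1/D}\big].
\]
\end{proposition}

\subsection{Missing Proofs from Section~\ref{sec:replacement}}\label{sec:proofs_replacement}

The following lemma contains all the probability needed for parts 1 and 2 of the theorem.

\begin{lemma}[One label at a time]\label{lem:swap}
Let $X_1,\ldots,X_n$ be independent with law $u$ on $[N]$, and let $\widehat u=\frac1n\sum_i\delta_{X_i}$. Suppose a map $h$ on $[N]^k$ takes at most $q$ values whenever all but one of its arguments are fixed. Then
\[
\EE\big\|h\widehat u^{\otimes k}-hu^{\otimes k}\big\|_1\le\frac{k(k-1)}n+k\sqrt{\frac qn}.
\]
\end{lemma}
\begin{proof}
Write
\[
\widehat u^{\otimes k}-u^{\otimes k}=\sum_{j=1}^k\widehat u^{\otimes(j-1)}\otimes(\widehat u-u)\otimes u^{\otimes(k-j)}.
\]
In the $j$th term, expand every factor but the $j$th into point masses. Its image under $h$ becomes a convex combination, with nonrandom weights, of the vectors
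\[
\frac1n\sum_{i=1}^n\big(\delta_{g(X_i)}-gu\big),\qquad\text{where } g=h(X_{i_1},\ldots,X_{i_{j-1}},\,\cdot\,,a_{j+1},\ldots,a_k),
\]
indexed by $i_1,\ldots,i_{j-1}\in[n]$ and $a_{j+1},\ldots,a_k\in[N]$. Consider one such vector and condition on $X_{i_1},\ldots,X_{i_{j-1}}$, which fixes $g$. The summands with $i\in\{i_1,\ldots,i_{j-1}\}$ each have $\ell_1$ norm at most $2$. The others are independent and centered, have expected squared $\ell_2$ norm at most $1$, and are supported on the at most $q$ values of $g$. By Cauchy--Schwarz, their sum has expected $\ell_1$ norm at most $\sqrt{qn}$. Hence the $j$th term contributes at most $2(j-1)/n+\sqrt{q/n}$. Summing over $j$ proves the lemma.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:main})]
Identify maps $[k]\to[N]$ with elements of $[N]^k$, and set $h(\tau)=\rho(\tau)x$. Write $\msf R_n(x)=\rho(F)x$, where the labels $X_i=F(i)$ are independent with the uniform law $u$. For $G\colon[k]\to[n]$ we have $\rho(G)\rho(F)x=h(F\circ G)$. Thus $\Delta_k=W_1(\mu,\nu)$ for $\mu=hu^{\otimes k}$ and $\nu=h\widehat u^{\otimes k}$.

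\emph{Part 1.} Bisect $[-r,r]$ repeatedly to partition it into $2^j$ equal intervals, and let $c_j$ round each entry of a vector to the midpoint of its interval. A $1$-Lipschitz function on $[-r,r]^{\II_k}$ decomposes, for any $J\ge0$, as
\[
\varphi=\varphi(0)+\sum_{j=1}^J(\varphi\circ c_j-\varphi\circ c_{j-1})+(\varphi-\varphi\circ c_J).
\]
The $j$th summand depends on its argument only through $c_j$ and is bounded by $r2^{-j}$, while the last term is bounded by $r2^{-J}$. Integrating against $\mu-\nu$ gives
\begin{equation}\label{eq:dyadic}
W_1(\mu,\nu)\le2r2^{-J}+r\sum_{j=1}^J2^{-j}\|c_j\mu-c_j\nu\|_1 .
\end{equation}
Each argument of $h$ affects at most $b_k\le m$ entries of its value, so Lemma~\ref{lem:swap} applies to $c_j\circ h$ with $q=2^{jm}$. Setting $\eta=(k^2/n)^{1/m}$, we obtain
\[
\frac{\EE\Delta_k}{r}\le\frac{k(k-1)}n+2^{1-J}+\eta\sum_{j=1}^J(2^j\eta)^{m/2-1}.
\]
Take the least $J\ge0$ with $2^{J+1}\eta>1$. Then $2^{1-J}<4\eta$, and $2^j\eta\le2^{j-J}$ for $1\le j\le J$. Since $m\ge3$, the last sum is at most $\sum_{i\ge0}2^{-i/2}<4$. This proves part 1.

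\emph{Part 2.} By~\eqref{eq:bk} we may take $m=\max\{3,MDk^{D-1}\}$, for which
\[
(k^2/n)^{1/m}\le k\,n^{-1/3}+k\exp_2\Big(-\frac{t}{Dk^{D-1}}\Big).
\]
The AM--GM inequality gives $\frac{D-1}Dk+\frac t{Dk^{D-1}}\ge t^{1/D}$. Summing part 1 against the weights $2^{-k}$, and using $\sum_kk2^{-k}=2$ and $\sum_kk(k-1)2^{-k}=4$, we get
\[
\frac{\EE\,\ds(x,\msf R_n(x))}r\le\frac4n+16n^{-1/3}+8\exp_2(-t^{1/D})\sum_{k\ge1}k2^{-k/D}.
\]
Part 2 follows, since $\sum_kke^{-ak}=(2\sinh\frac a2)^{-2}\le a^{-2}$ for $a=(\ln2)/D$, and $8/(\ln2)^2<17$.

\emph{Part 3.} Changing $X_i$ moves $h(F\circ G)$ by at most $2r$, and only if $i$ is in the image of $G$. For uniform $G$ this has probability at most $k/n$. Thus $\nu$ moves by at most $2rk/n$ in $W_1$, so $\Delta_k$ changes by at most $2rk/n$ and $\sum_k2^{-k}\Delta_k$ by at most $4r/n$. Now apply bounded differences.
\end{proof}

For arrays with finitely many possible entries, no rounding is needed.

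\begin{example}[Simple graphs]
If $x$ is the adjacency matrix of a simple graph, Lemma~\ref{lem:swap} applies to $h$ itself with $q=2^{k-1}$, and $W_1(\mu,\nu)\le\frac12\|\mu-\nu\|_1$. Summing over $k$ gives $\EE\,\ds(x,\msf R_n(x))\le2/n+3/\sqrt n$.
\end{example}

We finish the section with the lower bound.

\begin{proof}[Proof (Proposition~\ref{prop:lower})]
Let $s=(\log_2n)^{1/D}$ and $k=\lceil s\rceil$, and let $\lambda$ be the uniform distribution on $[-r,r]^{\II_k}$. If $y$ has size at most $n$, then $\msf R_k(y)$ takes at most $n^k$ values. The balls of radius $r2^{-s-1}$ around them have total $\lambda$-measure at most $\exp_2(ks^D-(s+1)k^D)\le\frac12$. The law of $\msf R_k(y)$ is therefore at distance at least $r2^{-s-2}$ from $\lambda$. As $2^{-k}\ge2^{-s-1}$, it suffices to find $x$ for which the law $\mu_x$ of $\msf R_k(x)$ is arbitrarily close to $\lambda$.

Choose $x\in[-r,r]^{\II_N}$ uniformly at random. If $\tau,\tau'\colon[k]\to[N]$ are injective with disjoint images, then $\rho(\tau)x$ and $\rho(\tau')x$ are independent with law $\lambda$. All but a fraction $\binom{2k}2/N$ of pairs of maps are of this kind, so $\EE_x(\mu_x(Q)-\lambda(Q))^2\le\binom{2k}2/N$ for every Borel set $Q$. Inequality~\eqref{eq:dyadic} holds for any two distributions on the cube. Letting $N\to\infty$ and then $J\to\infty$ in it shows that $\EE_xW_1(\mu_x,\lambda)\to0$.
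\end{proof}

\section{Rates for Random Binning and Species Sampling}\label{sec:binning}

We now let $\ds$ be the metric defined by random binning and the $\ell_2$ norm.

\subsection{Main Results}

\begin{theorem}\label{thm:binning}
Let $N,n,k\ge1$ and $x\in\VV_N$ with $\|x\|_1\le r$.
\begin{enumerate}
\item Both $W_1(\msf B_k(x),\msf B_k(\msf E_n(x)))$ and $\ds(x,\msf E_n(x))$ are $\frac{4r^2}n$-subgaussian with mean at most $r/\sqrt n$.
\item Both $W_1(\msf B_k(x),\msf B_k(\msf B_n(x)))$ and $\ds(x,\msf B_n(x))$ have mean at most $r\sqrt{D(5D-2)/n}$.
\item We have $\|\EE\msf B_k(x)-\EE\msf B_k(\msf B_n(x))\|_1\le rD(D-1)/n$.
\end{enumerate}
\end{theorem}

This is~\cite[Thm.~4.2]{LC}, with $D(5D-2)$ in place of $D(6D-2)$. On sets that have $\ell_1$ norm at most $r$ and are closed under species sampling, Proposition~\ref{prop:functions} gives the rates of~\cite[Thm.~1.8]{LC}. Namely, $\msf S=\msf E_n$ has sketching error at most $Lr(1+2\epsilon)/\sqrt n$ with probability at least $1-e^{-2\epsilon^2}$. For $n\geq D$, the choice $\msf S=\msf E_{\lfloor n/D\rfloor}$ gives $\mathrm e_\infty\le\mathrm e_n+2Lr/\sqrt{\lfloor n/D\rfloor}$.

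\subsection{Missing Proofs from Section~\ref{sec:binning}}

\begin{proof}[Proof (Theorem~\ref{thm:binning})]
By homogeneity we may assume $\|x\|_1=r=1$. Let $G\colon[N]\to[k]$ be uniform and independent of everything else. The weights $2^{-k}$ sum to one, so the bounds on the mean of $\ds$ follow from those for $W_1$.

\emph{Part 1.} Distinct labels receive independent uniform bins whatever their names, so $\msf B_k(\msf E_n(x))$ has the same law as $\beta(G)\bar Z$ for each realization of the sample. Given $G$, the vectors $\beta(G)Z_i$ are independent unit vectors with mean $\beta(G)x$. Hence $\EE\|\beta(G)\bar Z-\beta(G)x\|_2^2\le1/n$, which bounds the mean. Changing one $Z_i$ moves $\beta(G)\bar Z$ by at most $2/n$ for every $k$ and $G$, so bounded differences gives both concentration claims.

\emph{Part 2.} Write $\msf B_n(x)=\beta(F)x$. Let $w_i$ be the probability that an index drawn from $|x|$ contains the label $i$, so that $\sum_iw_i\le D$. Let $\pi\colon[N]\to[N]$ collapse each nonempty fiber of $F$ to its first label of largest weight. Given $F$, the map $G\circ\pi$ assigns independent uniform bins to these fibers, so $\beta(G\circ\pi)x$ has the law of $\msf B_k(\beta(F)x)$. With $K(\alpha,\gamma)=\PP[G\alpha=G\gamma]$, the square of the $W_1$ distance in question is thus at most
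\begin{equation}\label{eq:kernel}
\EE_G\|\beta(G)x-\beta(G\circ\pi)x\|_2^2=\sum_{\alpha,\gamma\in\II_N}x_\alpha x_\gamma\big[K(\alpha,\gamma)-K(\pi\alpha,\gamma)-K(\alpha,\pi\gamma)+K(\pi\alpha,\pi\gamma)\big].
\end{equation}

Call $(\alpha,\gamma)$ \emph{good} if $F$ is injective on $U=\supp\alpha\cup\supp\gamma$ and $\pi$ fixes every label in $\supp\alpha\cap\supp\gamma$. In that case each of the four pairs in the bracket has the form $(\tau\alpha,\tau\gamma)$, where $\tau$ equals $\pi$ on $\emptyset$, $\supp\alpha$, $\supp\gamma$, or $U$, respectively, and is the identity elsewhere. Since $F\circ\tau=F$, the map $\tau$ is injective on $U$, so $G\circ\tau$ and $G$ have the same law on $U$. The four values of $K$ are therefore equal and the bracket vanishes. Every other bracket lies in $[-2,2]$.

It follows that the mean of~\eqref{eq:kernel} is at most twice the probability that $(\alpha,\gamma)$ is not good, where $\alpha,\gamma$ are drawn from $|x|$ independently of each other and of $F$. The first condition fails with probability at most $\binom{2D}2/n$. Given $F$, the second fails with probability at most
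\[
\sum_{i:\,\pi(i)\ne i}w_i^2\ \le\sum_{i:\,\pi(i)\ne i}w_iw_{\pi(i)}\ \le\sum_{i<j:\,F(i)=F(j)}w_iw_j,
\]
and the last sum has mean at most $D^2/(2n)$. So the mean of~\eqref{eq:kernel} is at most $D(5D-2)/n$, and Cauchy--Schwarz gives the claim.

\emph{Part 3.} By linearity and the triangle inequality we may take $x=e_\alpha$. Conditionally on $F$ being injective on $\supp\alpha$, the vector $\msf B_k(\beta(F)e_\alpha)$ has the law of $\msf B_k(e_\alpha)$. The complementary event has probability at most $\binom D2/n$, and both vectors have $\ell_1$ norm one. Their means thus differ by at most $2\binom D2/n$.
\end{proof}

\section{Conclusions}\label{sec:conclusion}

The expected errors of all three sampling maps can be bounded by second moment computations on finite sets. For sampling with replacement, treating one label at a time also identifies the relevant dimension, which is the number of entries that a single label touches. Two questions remain.
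\begin{enumerate}[align=left,font=\bfseries]
\item[(The constant in the exponent)] For $\II_n=[n]^D$ with $D\ge2$, our bounds place the best uniform error between constant multiples of $\exp_2[-2(\log_2n)^{1/D}]$ and $\exp_2[-(\log_2n)^{1/D}]$. What is the correct coefficient of $(\log_2n)^{1/D}$?
\item[(Other sketches)] Proposition~\ref{prop:lower} applies to every sketch of size $n$. Can a sketch adapted to $x$ achieve a better coefficient than a uniformly random sample?
\end{enumerate}

\end{document}
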